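\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}

\title[Haar unitaries and uniform property $\Gamma$]{Haar unitaries and uniform property $\Gamma$ over finite dimensional boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

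\begin{abstract}
We give a short proof of Evington and Schafhauser's theorem that property $\Gamma$ in each extremal trace implies uniform property $\Gamma$ when the extremal traces form a compact space of finite covering dimension $m$. The required projections are cut from a single approximate Haar unitary, which is a product of $m+1$ exponentials.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

To use von Neumann algebra theory in the study of a C$^*$-algebra with many traces, one often has to make a construction available in each trace work in all of them at once. A basic instance is property $\Gamma$ of Murray and von Neumann (\cite{MvN43}). By a theorem of Dixmier (\cite{Di69}), a II$_1$ factor has this property exactly when its unit can be split into any number of approximately central projections of equal trace.

Write $T(A)$ for the tracial states of a C$^*$-algebra $A$, $\partial_e T(A)$ for the extremal ones, and $\pi_\tau$ for the GNS representation of $\tau$. \emph{Uniform property $\Gamma$} (\cite{CETWW}) asks for a splitting as in Dixmier's theorem with errors that are small simultaneously in all the seminorms $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$, $\tau \in T(A)$. It has been a main theme in work on the Toms--Winter conjecture (see \cite{CETWW, CETW} and the recent preprints \cite{EHSSTW, OAI}), and Toms has shown that it can fail for simple nuclear C$^*$-algebras (\cite{To26}). Our purpose is to give a short proof of the following result of Evington and Schafhauser, whose nuclear case goes back to \cite{KR14, Sa12, TWW15}.

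\begin{theorem}[{\cite[Theorem~1.1]{ES}}]\label{thm:algebras}
Let $A$ be a $C^*$-algebra for which $T(A)$ and $\partial_e T(A)$ are both non-empty and compact, and $\dim(\partial_e T(A))<\infty$. Then uniform property $\Gamma$ for $A$ is equivalent to property $\Gamma$ for all of the factors $\pi_\tau(A)''$, $\tau\in\partial_e T(A)$.
\end{theorem}

As in \cite{ES}, the work is done in Ozawa's W$^*$-bundles (\cite{Oz13}), where continuous functions on the boundary are available as central elements. Neither theorem assumes separability.

\begin{theorem}[{\cite[Theorem~1.2]{ES}}]\label{thm:bundles}
Let $\M$ be a $W^*$-bundle with {\rm II}$_1$ factor fibres over a compact Hausdorff space $K$ with $\dim(K)<\infty$. Then property $\Gamma$ for $\M$ is equivalent to property $\Gamma$ for all of its fibres.
\end{theorem}

The proof in \cite{ES}, which adapts \cite{TWW15} and is the only earlier one we know, glues projections from the fibres by taking convex combinations. This destroys the relations between them, and most of the argument is spent on restoring those relations: the colours of a cover are made orthogonal at the cost of losing most of the trace, and the loss is recovered by a maximality argument with order zero maps in the sequence algebra.

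We glue by an operation which preserves the condition we want. A sum of independent random angles is uniformly distributed on the circle as soon as one summand is, whatever the others may be. Accordingly, if $m=\dim(K)$, we form
\begin{equation}\label{eq:product}
    u=e^{ix_m}\cdots e^{ix_1}e^{ix_0},
\end{equation}
with one approximately central self-adjoint element $x_c$ for each colour $c$ of a cover of $K$. In every fibre the factors are almost independent and one of them is almost uniformly distributed. So $u$ is almost a Haar unitary in every fibre, and cutting the circle into equal arcs gives property $\Gamma$. No order zero maps, reindexing, or maximality argument are involved, and independence is only needed in one factor at a time.

Several of the ideas have precedents. Coloured covers and the asymptotic independence of central elements are used in \cite{KR14, Sa12, TWW15, ES}. Under other hypotheses, OpenAI (\cite{OAI}) and, building on related work of OpenAI, Gardella (\cite{Ga26}) obtain forms of uniform property $\Gamma$ by cutting the spectrum of a central element with Gaussian or Haar distribution. They produce this element by a central limit argument, which \eqref{eq:product} does not need. Our order of choices, in which one cover per colour is fixed before any of them is refined, is borrowed from selection theory for $C$-spaces (\cite{AG78, Us98}). The use of selection methods for W$^*$-bundles was proposed by Farah and Vaccaro (\cite[Section~5]{FV}).

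Section~\ref{sec:prelim} collects standard material, and both theorems are proved in Section~\ref{sec:main}. Two closing remarks, not used in the proofs, show that the dimension hypothesis can be weakened but cannot be removed.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{W$^*$}{W*}-bundles}

A \emph{$W^*$-bundle} over a compact Hausdorff space $K$ is a unital C$^*$-algebra $\M$ with a unital central copy of $C(K)$ and a faithful tracial conditional expectation $E\colon\M\to C(K)$, whose unit ball is complete in the norm $\|a\|_{2,\rm u}=\|E(a^*a)\|^{1/2}$ (\cite[Section~5]{Oz13}). We regard a point $\tau\in K$ as the trace $a\mapsto E(a)(\tau)$. Thus $(\tau,a)\mapsto\tau(a)$ is jointly continuous on $K\times(\M,\|\cdot\|)$.

The \emph{fibre} $\pi_\tau(\M)$ is a von Neumann algebra (\cite[Theorem~11]{Oz13}), on which $\tau$ induces a faithful trace, again written $\tau$. Note that $\pi_\tau(h)=h(\tau)1$ for $h\in C(K)$. The link with C$^*$-algebras is the uniform tracial completion, described in the next result.

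\begin{theorem}[{\cite[Theorem~3]{Oz13}; see also \cite[Theorem~3.37]{TC}}]\label{thm:ozawa}
Let $A$ be a $C^*$-algebra for which $T(A)$ and $K=\partial_eT(A)$ are non-empty and compact. There are a $W^*$-bundle $\M$ over $K$, with fibre $\pi_\tau(A)''$ at $\tau$, and a $^*$-homomorphism $\iota\colon A\to\M$ such that $E(\iota(a))(\tau)=\tau(a)$ for $a\in A$ and $\tau\in K$, and $\iota$ maps the unit ball of $A$ onto a $\|\cdot\|_{2,\rm u}$-dense subset of the unit ball of $\M$.
\end{theorem}

\subsection{Property \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:gamma}

A bounded net $(y_\lambda)$ in a finite factor $(\mathcal N,\tau)$ is \emph{central} if $\|[y_\lambda,x]\|_{2,\tau}\to0$ for all $x\in\mathcal N$. The factor has \emph{property $\Gamma$} if it has a central net of unitaries of trace zero, in which case it is of type II$_1$. We state the uniform versions in terms of finite sets.

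\begin{definition}\label{def:gamma}
Let $X$ be a non-empty set of tracial states on a C$^*$-algebra $B$. The pair $(B,X)$ has \emph{property $\Gamma$} if, for every finite $\F\subseteq B$, $k\in\N$, and $\eps>0$, there are positive contractions $p_1,\dots,p_k\in B$ with
\begin{equation}\label{eq:gamma}
\begin{aligned}
    \|1-(p_1+\dots+p_k)\|_{2,\tau}&\leq\eps, &\qquad \|p_j-p_j^2\|_{2,\tau}&\leq\eps,\\
    |\tau(p_jb)-\tfrac1k\tau(b)|&\leq\eps, & \|[p_j,b]\|_{2,\tau}&\leq\eps
\end{aligned}
\end{equation}
for all $\tau\in X$, $b\in\F$, and $j\in\{1,\dots,k\}$. (If necessary, $1$ is taken in the unitisation.) A C$^*$-algebra $A$ has \emph{uniform property $\Gamma$} if $(A,T(A))$ has property $\Gamma$, and a W$^*$-bundle $\M$ over $K$ has \emph{property $\Gamma$} if $(\M,K)$ does.
\end{definition}

These are the definitions of \cite[Section~2.4]{ES}, written out on representing sequences. Indeed, let $\F$ increase through a countable dense subset of a separable set $S$ and let $\eps\to0$. The resulting sequences define projections $p_j$ in the tracial sequence algebra which sum to $1$, commute with $S$, and satisfy $\tau(p_jb)=\frac1k\tau(b)$ for $b\in S$ and all $\tau$ in the closure of the limit traces. Conversely, such projections lift to sequences of positive contractions which eventually satisfy \eqref{eq:gamma}.\footnote{For bundles, \cite{ES} imposes the trace condition only for $b=1$ and notes that the general case follows. We prove the general case directly, while the easy implication for bundles needs only $b=1$.}

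One implication in each theorem is easy. Suppose $(B,X)$ has property $\Gamma$, $\tau\in X$, and $\mathcal N=\pi_\tau(B)''$ is a factor. Since $\pi_\tau(B)$ is $\|\cdot\|_{2,\tau}$-dense in $\mathcal N$, the case $k=2$ gives a central net of positive contractions $p_\lambda\in\mathcal N$ with $\|p_\lambda-p_\lambda^2\|_{2,\tau}\to0$ and $\tau(p_\lambda)\to1/2$. A matrix algebra has no such net, so $\mathcal N$ is of type II$_1$. We may then perturb the $p_\lambda$ to projections of trace $1/2$, and the unitaries $1-2p_\lambda$ give property $\Gamma$.

\subsection{Tracial factorisation in a factor}

The hypothesis on the fibres will be used in the following well-known form.

\begin{proposition}[Dixmier]\label{prop:dixmier}
Let $(\mathcal N,\tau)$ be a {\rm II}$_1$ factor with property $\Gamma$ and let $n\in\N$. There is a net of $n$-tuples $(q_{1,\lambda},\dots,q_{n,\lambda})$ of projections summing to $1$ such that, for each $j$,
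\begin{equation}\label{eq:dixmier}
    \|[q_{j,\lambda},x]\|_{2,\tau}\to0\quad\text{and}\quad\tau(q_{j,\lambda}x)\to\tfrac1n\tau(x),
\end{equation}
uniformly for $x$ in any norm compact subset of $\mathcal N$.
\end{proposition}

\begin{proof}
Dixmier's theorem (\cite{Di69}) provides central nets of projections $q_{j,\lambda}$ of trace $1/n$ with $\sum_j q_{j,\lambda}=1$. By centrality, every weak$^*$ cluster point of the states $x\mapsto n\tau(q_{j,\lambda}x)$ is tracial, and so equals $\tau$. Hence \eqref{eq:dixmier} holds for each $x$. The expressions involved are $2$-Lipschitz in $x$, so the convergence is uniform on compact sets.
\end{proof}

\subsection{Covering dimension}

If $K$ is a compact Hausdorff space with $\dim(K)\leq m$, then by Ostrand's theorem (\cite[Theorem~3.2.4]{En78}), every finite open cover of $K$ is refined by a finite open cover $\U_0\cup\dots\cup\U_m$ in which each family $\U_c$ consists of pairwise disjoint sets. We use this as follows.

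\begin{lemma}\label{lem:cutoff}
Let $\V_0,\dots,\V_m$ be finite open covers of a compact Hausdorff space $K$ with $\dim(K)\leq m$. There are continuous functions $h_{c,V}\colon K\to[0,1]$, for $c\in\{0,\dots,m\}$ and $V\in\V_c$, such that
\begin{enumerate}[\rm(i)]
    \item $h_{c,V}$ vanishes outside $V$;
    \item $h_{c,V}h_{c,V'}=0$ for distinct $V,V'\in\V_c$;
    \item at each point of $K$, at least one of the $h_{c,V}$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Ostrand's theorem to a common refinement of the $\V_c$. Assign each member of $\U_c$ to one member of $\V_c$ containing it, and let $U_{c,V}\subseteq V$ be the union of those assigned to $V$. These sets cover $K$ and are pairwise disjoint for fixed $c$. Take a partition of unity $(g_{c,V})$ subordinate to them. At each point, at most $m+1$ of the $g_{c,V}$ are non-zero, so one is at least $1/(m+1)$. Put $h_{c,V}=\min\{1,(m+1)g_{c,V}\}$.
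\end{proof}

\section{Haar unitaries and property \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:main}

The proof has a local step and a gluing step, after which only functional calculus remains. The two steps share the following notation.

\begin{notation}
Let $\M$ be a W$^*$-bundle over $K$ whose fibres are II$_1$ factors with property $\Gamma$, let $\F\subseteq\M$ be finite, and let $n\geq2$ be an integer. Put
\begin{equation}
    \phi(s)=\frac1n\sum_{j=1}^ne^{2\pi ijs/n},\qquad s\in\R.
\end{equation}
Then $|\phi|\leq1$, and $\phi(l)=0$ for $l\in\{1,\dots,n-1\}$.
\end{notation}

\subsection{The local construction}

Near each point of $K$, we find a path of approximately central unitaries $e^{ita}$ such that multiplying a given unitary by $e^{ita}$ approximately multiplies its $l$-th moment by $\phi(lt)$. So, up to a small error, the first $n-1$ moments are never enlarged, and at $t=1$ they vanish.

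\begin{lemma}\label{lem:local}
Let $W\subseteq\M$ be a norm compact set of unitaries and let $\delta>0$. There are a finite open cover $\V$ of $K$ and self-adjoint elements $a_V\in\M$, for $V\in\V$, such that
\begin{align}
    \big\|[e^{ita_V},b]\big\|_{2,\tau}&<\delta\label{eq:local-central}
\shortintertext{and}
    \big|\tau\big((e^{ita_V}w)^lb\big)-\phi(lt)\,\tau(w^lb)\big|&<\delta\label{eq:local-moment}
\end{align}
for all $V\in\V$, $\tau\in V$, $t\in[0,1]$, $w\in W$, $b\in\F$, and $l\in\{1,\dots,n-1\}$.
\end{lemma}

\begin{proof}
Fix $\tau\in K$ and work in the fibre at $\tau$, omitting $\pi_\tau$ from the notation. With $q_{j,\lambda}$ as in Proposition~\ref{prop:dixmier}, put $a_\lambda=\sum_{j=1}^n\frac{2\pi j}{n}q_{j,\lambda}$. Since $e^{isa_\lambda}=\sum_je^{2\pi ijs/n}q_{j,\lambda}$, we have
\begin{equation}\label{eq:limits}
    \big\|[e^{isa_\lambda},x]\big\|_{2,\tau}\to0\quad\text{and}\quad\tau(e^{isa_\lambda}x)\to\phi(s)\tau(x),
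\end{equation}
uniformly for $s\in\R$ and $x$ in any norm compact set. Interchanging adjacent factors $\binom l2$ times gives
\begin{equation}\label{eq:reorder}
    \big\|(e^{ita_\lambda}w)^l-e^{ilta_\lambda}w^l\big\|_{2,\tau}\leq\tbinom l2\big\|[e^{ita_\lambda},w]\big\|_{2,\tau}\to0,
\end{equation}
uniformly for $t\in[0,1]$ and $w\in W$. Use the first limit in \eqref{eq:limits} with $x=b$, and combine \eqref{eq:reorder} with the second limit for $s=lt$ and $x=w^lb$. This shows that, for large $\lambda$, any self-adjoint lift $a\in\M$ of $a_\lambda$ satisfies \eqref{eq:local-central} and \eqref{eq:local-moment} at the point $\tau$, for all $t$, $w$, $b$, and $l$.

With $a$ fixed, the left sides of these inequalities are jointly continuous in $(\tau,t,w)$. As $[0,1]\times W$ is compact and there are finitely many $b$ and $l$, the inequalities persist on an open neighbourhood of $\tau$. Finitely many such neighbourhoods cover $K$.
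\end{proof}

\subsection{Multiplicative gluing}

We now apply Lemma~\ref{lem:local} once for each colour, taking $W$ to contain every product that the earlier colours could contribute. The cut-off functions can then be chosen last.

\begin{lemma}\label{lem:haar}
Suppose $m=\dim(K)<\infty$ and let $\eps>0$. There is a unitary $u\in\M$ such that
\begin{equation}\label{eq:haar}
    \|[u,b]\|_{2,\tau}\leq\eps\quad\text{and}\quad|\tau(u^lb)|\leq\eps
\end{equation}
for all $\tau\in K$, $b\in\F$, and $l\in\{1,\dots,n-1\}$.
\end{lemma}

\begin{proof}
Put $\delta=\eps/(m+1)$ and $W_0=\{1\}$. For $c=0,\dots,m$ in turn, apply Lemma~\ref{lem:local} to $W_c$ and $\delta$ to get a cover $\V_c$ and elements $a_{c,V}$, and let
\begin{equation}
    W_{c+1}=\{e^{ita_{c,V}}w: t\in[0,1],\ V\in\V_c,\ w\in W_c\},
\end{equation}
which is again a norm compact set of unitaries. Take functions $h_{c,V}$ for these covers from Lemma~\ref{lem:cutoff}, and define
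\begin{equation}
    x_c=\sum_{V\in\V_c}h_{c,V}\,a_{c,V}\quad\text{and}\quad u=e^{ix_m}\cdots e^{ix_0}.
\end{equation}
The $h_{c,V}$ are central, so each $x_c$ is self-adjoint and $u$ is a unitary.

Fix $\tau$, $b$, and $l$. By (i) and (ii) of Lemma~\ref{lem:cutoff}, for each $c$ there is a set $V_c\in\V_c$ containing $\tau$ such that $h_{c,V}(\tau)=0$ for all $V\neq V_c$. Put
\begin{equation}
    t_c=h_{c,V_c}(\tau),\qquad w_0=1,\qquad w_{c+1}=e^{it_ca_{c,V_c}}w_c.
\end{equation}
Then $w_c\in W_c$ for each $c$, and $\pi_\tau(u)=\pi_\tau(w_{m+1})$. Applying \eqref{eq:local-central} to the $m+1$ factors of $w_{m+1}$ gives $\|[u,b]\|_{2,\tau}\leq(m+1)\delta=\eps$. Next, \eqref{eq:local-moment} gives
\begin{equation}
    |\tau(w_{c+1}^lb)|\leq|\phi(lt_c)|\,|\tau(w_c^lb)|+\delta,\qquad c\in\{0,\dots,m\}.
\end{equation}
Since $|\phi|\leq1$, these inequalities combine to give
\begin{equation}
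    |\tau(u^lb)|\leq|\tau(b)|\prod_{c=0}^m|\phi(lt_c)|+\eps.
\end{equation}
By (iii) of Lemma~\ref{lem:cutoff}, some $t_c$ equals $1$. As $\phi(l)=0$, the product vanishes.
\end{proof}

\subsection{Cutting the circle}

It remains to apply a partition of unity on the circle $\T$ to these unitaries. Integrals below are with respect to the Haar probability measure on $\T$.

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
By Section~\ref{sec:gamma}, property $\Gamma$ passes from $\M$ to its fibres. Conversely, suppose the fibres have property $\Gamma$, and fix $\F$, $k$, and $\eps$ as in Definition~\ref{def:gamma}. We may assume $1\in\F=\F^*$. For each $n\geq2$, let $u_n$ be given by Lemma~\ref{lem:haar} for $\F$, $n$, and the tolerance $1/n$. Then, for all $f\in C(\T)$ and $b\in\F$,
\begin{equation}\label{eq:calculus}
    \|[f(u_n),b]\|_{2,\tau}\to0\quad\text{and}\quad\tau(f(u_n)b)\to\tau(b)\int_\T f,
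\end{equation}
uniformly in $\tau\in K$. Indeed, for $f(z)=z^l$ with $l\in\mathbb Z$, this follows from \eqref{eq:haar}, because $\|[u_n^l,b]\|_{2,\tau}\leq|l|\,\|[u_n,b]\|_{2,\tau}$ and $\tau(u_n^{-l}b)=\overline{\tau(u_n^lb^*)}$; and these functions span a dense subspace of $C(\T)$.

Partition $\T$ into $k$ arcs of equal length, and convolve their indicator functions with a continuous probability density supported close to $1$. This gives continuous functions $f_1,\dots,f_k\colon\T\to[0,1]$ with
\begin{equation}
    \sum_{j=1}^kf_j=1,\qquad\int_\T f_j=\frac1k,\qquad\text{and}\qquad\int_\T(f_j-f_j^2)^2<\eps^2.
\end{equation}
The positive contractions $p_j=f_j(u_n)$ sum to $1$. For large $n$ they satisfy the rest of \eqref{eq:gamma}, by \eqref{eq:calculus} applied with $f=f_j$, and with $f=(f_j-f_j^2)^2$ and $b=1$.
\end{proof}

The statement for C$^*$-algebras follows by density.

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
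Again, one implication is in Section~\ref{sec:gamma}. Suppose $\pi_\tau(A)''$ has property $\Gamma$ for all $\tau\in K=\partial_eT(A)$, and let $\iota\colon A\to\M$ be as in Theorem~\ref{thm:ozawa}. Given a finite set $\F\subseteq A$, $k \in \N$, and $\eps>0$, Theorem~\ref{thm:bundles} provides positive contractions $p_1',\dots,p_k'\in\M$ satisfying \eqref{eq:gamma} for $\iota(\F)$ and $\eps/2$. Choose contractions $y_j\in A$ with $\iota(y_j)$ so close to $(p_j')^{1/2}$ in $\|\cdot\|_{2,\rm u}$ that the elements $p_j=y_j^*y_j$ satisfy \eqref{eq:gamma} for $\F$, $\eps$, and all $\tau\in K$. The traces satisfying \eqref{eq:gamma} form a closed convex subset of $T(A)$, which is all of $T(A)$ by the Krein--Milman theorem.
\end{proof}

\begin{remark}\label{rem:C}
The same proof gives both theorems when the compact space $K$ is only assumed to be a \emph{$C$-space} (\cite{AG78}). This means that for every sequence of open covers $\V_0,\V_1,\dots$, there are families $\U_c$ of pairwise disjoint open sets, each contained in a member of $\V_c$, such that $\bigcup_c\U_c$ covers $K$. Countable dimensional compact metric spaces are examples. In the proof of Lemma~\ref{lem:haar}, construct $\V_c$ for every $c\geq0$, using the tolerance $2^{-c-1}\eps$ at step $c$. By compactness, finitely many sets from $\U_0\cup\dots\cup\U_m$ cover $K$ for some $m$, which is all that the proof of Lemma~\ref{lem:cutoff} requires. The errors still sum to at most $\eps$.
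\end{remark}

\begin{remark}\label{rem:example}
Some restriction on the compact boundary is necessary, even for nuclear $A$. Let $X_n=\prod_{r=1}^{2n}\mathbb{RP}^{2^{r-1}}$, and let $L_r$ be the pullback to $X_n$ of the tautological real line bundle on the $r$-th factor. Let $A_n$ be the C$^*$-algebra of sections of the complex Clifford algebra bundle of $L_1\oplus\dots\oplus L_{2n}$, which has fibre $M_{2^n}$. Pulling back gives unital embeddings $A_n\to A_{n+1}$. Their limit $A$ is a $C(X)$-algebra, where $X=\prod_{r=1}^\infty\mathbb{RP}^{2^{r-1}}$, and all its fibres are $M_{2^\infty}$. An extremal trace is multiplicative on the centre, so it factors through a fibre, which has a unique trace. Thus $\partial_eT(A)\cong X$, and each $\pi_\tau(A)''$ with $\tau \in \partial_e T(A)$ is the hyperfinite II$_1$ factor.

The Clifford monomials, multiplied by suitable powers of $i$, identify the self-adjoint trace zero part of the Clifford bundle over $X_n$ with $\bigoplus_I\bigotimes_{r\in I}L_r$, where $I$ runs over the non-empty subsets of $\{1,\dots,2n\}$. The top Stiefel--Whitney class of this bundle is
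\begin{equation}\label{eq:sw}
    \prod_I\sum_{r\in I}z_r\in H^*(X_n;\mathbb F_2)=\mathbb F_2[z_1,\dots,z_{2n}]\big/\big(z_r^{2^{r-1}+1}:1\leq r\leq 2n\big).
\end{equation}
Exactly $2^{r-1}$ of the sets $I$ have maximum $r$. So the leading monomial of the product, in the lexicographic order with $z_{2n}>\dots>z_1$, is $\prod_rz_r^{2^{r-1}}$, and the class is non-zero. Every section of this real bundle therefore has a zero; that is, every self-adjoint element of $A_n$ is scalar at some point of $X_n$. By norm density,
\begin{equation}
    \inf_{\tau\in\partial_eT(A)}\big(\tau(p^2)-\tau(p)^2\big)=0
\end{equation}
for all self-adjoint $p\in A$. Uniform property $\Gamma$, with $k=2$, would give an element for which this infimum is close to $1/4$, so it fails for $A$.\footnote{In particular, the bundle associated with $A$ by Theorem~\ref{thm:ozawa} has hyperfinite II$_1$ fibres and is not trivial; the existence of such a bundle is asked about in \cite[Section~3]{BBSTWW}. Obstructions from characteristic classes over infinite products follow \cite{Vi98, HRW07}; see also \cite{To26}. The product in \eqref{eq:sw} is the Dickson polynomial, used in the same way for mass partition problems (\cite{MVZ06}).}
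\end{remark}

\end{document}
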